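\documentclass[a4paper,11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Non-singular word maps on symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a word with constants of length $l$ and non-trivial content, evaluated at random elements of $S_n$, agrees with any given permutation in at most $4l^3$ points on average. Hence its image has Hamming diameter at least $n-4l^3$, and we prove that the diameter equals $n$ once $n\geq 34l^6$. This replaces a bound of Schneider and Thom that decays exponentially in $l$, and it raises the lower bound on the length of a non-singular mixed identity from order $\log n/\log\log n$ to order $n^{1/3}$. The exponent in the average bound is optimal: some words of length $n^{1/3+o(1)}$ with non-trivial content vanish on almost all inputs. We also construct strong mixed identities of polynomial length.
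\end{abstract}

\maketitle

\section*{Introduction}

Let $\F_r$ be the free group on $x_1,\ldots,x_r$. A \emph{word with constants} in the symmetric group $S_n$ is an element
$$
w=c_0y_1c_1\cdots y_lc_l\in\F_r\ast S_n,\qquad y_j\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\},\quad c_j\in S_n.
$$
Its \emph{length} $\ell(w)$ is the number $l$ of letters in its reduced form, and its \emph{content} is $\varepsilon(w)=y_1\cdots y_l\in\F_r$. The word is \emph{non-singular} if $\varepsilon(w)\neq1$, and \emph{strong} if $y_1\cdots y_l$ is reduced. Substitution gives a map $w\colon S_n^r\to S_n$, and a non-trivial $w$ is a \emph{mixed identity} if this map only takes the value $\id$. Singular mixed identities can be very short, for instance $[x,(1\,2)]^6$. Non-singular words are expected to have a large image.

We let $S_n$ act from the right on a set $\Omega$ of size $n$, and write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The fixed points of $\sigma\in S_n$ form the set $\fix(\sigma)$, with complement $\supp(\sigma)$. Diameters refer to the \emph{Hamming distance}
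$$
d(\sigma,\tau)\coloneqq n-\card{\fix(\sigma\tau^{-1})}.
$$
Schneider and Thom \cite[Theorem~1]{ST} proved that a non-singular word of length $l$ satisfies
\begin{equation}\label{eq:ST}
\frac{\diam(w(S_n^r))+1}{n}\geq\frac12(5l)^{-l/2},
\end{equation}
and that the right-hand side can be replaced by $1/(2l)$ if $w$ is strong. It follows that a non-singular mixed identity of $S_n$ has length $\Omega(\log n/\log\log n)$. Their method was carried over to linear groups in \cite{BST} and to the other classical groups in \cite[Theorem~F]{BEST}, with the same bound. To our knowledge this bound has not been improved. Qualitative results for infinite permutation groups were obtained by Marimon and Pinsker \cite{MP}.

Throughout, $\pi=(\pi_1,\ldots,\pi_r)$ is uniformly distributed on $S_n^r$ whenever we speak of probabilities. We prove the following.

\begin{theorem}\label{thm:main}
Let $w\in\F_r\ast S_n$ be non-singular of length $l$, and let $\tau\in S_n$.
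\begin{enumerate}[\normalfont(i)]
\item We have $\Ex\,d(w(\pi),\tau)\geq n-4l^3$. In particular,
$$
\diam(w(S_n^r))\geq n-4l^3.
$$
\item If $\varepsilon(w)\notin[\F_r,\F_r]$, which is automatic for $r=1$, then $4l^3$ can be replaced by $2l^2$.
\item If $n\geq34l^6$, then some value of $w$ differs from $\tau$ at every point. In particular, $\diam(w(S_n^r))=n$.
\end{enumerate}
\end{theorem}

Distinguishing the cases $n\leq8l^3$ and $n>8l^3$, we obtain a polynomial form of \eqref{eq:ST}. The second assertion below follows by applying (i) in each coordinate.

\begin{corollary}
A non-singular word $w$ satisfies
$$
\frac{\diam(w(S_n^r))+1}{n}\geq\frac{1}{8\ell(w)^3}.
$$
In a metric ultraproduct of groups $S_n$ with $n\to\infty$, the image of every non-singular word map with constants has normalized diameter one.
\end{corollary}

For words without constants, the expected number of fixed points is $O(l^2)$, as one sees by revealing the trajectory of a point step by step; see \cite{BS,Eb}. One might expect the same with constants. In fact, both exponents in the average bounds of Theorem~\ref{thm:main} are optimal.

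\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there is $\kappa>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[\normalfont(i)]
\item There is a non-singular word $w$ of length at most $n^{1/3+\delta}$, in some number of variables, with $\Prb[w(\pi)=\id]\geq1-1/n$.
\item There is a word $v\in\langle x\rangle\ast S_n$ of length at most $n^{1/2+\delta}$ with content $x$ and $\Ex\card{\fix(v(\pi))}\geq\kappa n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ids}
Allow any number of variables.
\begin{enumerate}[\normalfont(i)]
\item A shortest non-singular word that vanishes on at least half of its inputs from $S_n$ has length $n^{1/3+o(1)}$.
\item A shortest non-singular mixed identity of $S_n$ has length between $(n/4)^{1/3}$ and $n^{7/3+o(1)}$. For $A_n$, the length is at least $\frac12(n/4)^{1/3}$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:sharp} concerns random inputs and gives no upper bound on diameters. We were not able to decide whether a bound $(\diam(w(S_n^r))+1)/n\geq c/\ell(w)$, as for strong words, holds for all non-singular words. The exponent in Corollary~\ref{cor:ids}(ii) also remains open. By Theorem~\ref{thm:sharp}(i), a lower bound beyond $n^{1/3+o(1)}$ cannot come from typical inputs.

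The loss in \eqref{eq:ST} is caused by deleting constants of small support one at a time. We delete no constants. Instead, we read the trajectory of a fixed point as an element of the free group on the edges of the Schreier graph of $\pi$. This element is non-trivial, and we deduce that one end of some edge can be predicted from the other end.

For strong mixed identities, Schneider and Thom asked to close the gap between their lower bound $n/2$ and the quasi-polynomial upper bound of Kozma and Thom \cite{KT}. In the Appendix we show that the answer is polynomial in $n$.

\section{Basic definitions}

Replacing $w$ by $c_0^{-1}w\tau^{-1}c_0$, we may assume in Theorem~\ref{thm:main} that $\tau=\id$ and
$$
w=y_1c_1\cdots y_lc_l.
$$
So we have to count the fixed points of $w(\pi)$. We extend $y_j$ and $c_j$ to all $j\in\mathbb Z$ with period $l$.

A \emph{port} is a pair $h=(\omega,y)$ of a \emph{point} $\omega\in\Omega$ and a \emph{type} $y\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$. Given $\pi\in S_n^r$, its \emph{partner} is
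$$
\bar h\coloneqq(\omega.y(\pi),y^{-1}).
$$
This is a fixed-point-free involution on the ports. Its orbits $\{h,\bar h\}$ are called \emph{edges}; they are the edges of the Schreier graph of $\pi$. Let $\E$ be the group generated by the ports subject to $\bar h=h^{-1}$. It is free, with one generator for each edge, and taking types defines a homomorphism $\E\to\F_r$.

To \emph{reveal} an edge means to ask for the partner of a port. Conditional on $s$ revealed edges, the partner of a port on none of them is uniformly distributed on at least $n-s$ ports. We use this in the following form.
\begin{itemize}
\item[$(\ast)$] Suppose that a deterministic procedure reveals at most $s<n$ edges and then either gives up or names two ports $g,h$, where $h$ lies on no revealed edge. Then it names a pair with $g=\bar h$ with probability at most $1/(n-s)$.
\end{itemize}

A \emph{trajectory} is a sequence of ports $p_j=(\omega_j,y_j)$ ($j\in\mathbb Z$) with
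$$
\omega_{j+1}=\omega_j.y_j(\pi)c_j.
$$
At time $j$ it \emph{crosses} the edge $\{p_j,\bar p_j\}$. A trajectory is determined by a time $j$ together with $p_j$ or $\bar p_j$. The ports $\bar p_j$ and $p_{j+1}$ determine each other without any knowledge of $\pi$. A trajectory is \emph{closed} if it has period $l$. The closed trajectories correspond bijectively to the fixed points of $w(\pi)$, via $\omega_1$.

Let $h$ be a port, and let $t\in\{1,\ldots,l\}$ be such that $h$ has type $y_t^{-1}$. Consider the trajectory with $\bar p_t=h$. Suppose that it crosses $\{h,\bar h\}$ again at some time in $\{t+1,\ldots,t+l\}$, and let $k$ be the first such time.
\begin{itemize}
\item If $p_k=\bar h$, we call $(h,t,k)$ a \emph{link} on this trajectory, and we call $h$ \emph{exceptional}.
\item If $p_k=h$, we call $p_{t+1}\cdots p_{k-1}\in\E$ an \emph{excursion} of $h$.
\end{itemize}
Let $\Lambda(h)\leq\E$ be the subgroup generated by the excursions of $h$, of which there are at most $l$. Let $\Phi(h)$ be the set of first letters of the reduced forms of the non-trivial elements of $\Lambda(h)$.

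\section{Proof of the main result}

The proof rests on the following description of closed trajectories. It holds for every $\pi$ and makes no assumption on the constants.

\begin{lemma}\label{lem:main}
Let $w$ be non-singular and let $T=(p_j)_j$ be a closed trajectory. Then at least one of the following holds.
\begin{enumerate}[\normalfont(a)]
\item There is a link on $T$.
\item There are ports $h$ and $f\in\Phi(h)$ and times $t<s<t+l$ and $j<k<j+l$ such that
$$
\bar p_t=h,\qquad p_s=f,\qquad \bar p_j=f,\qquad p_k=\bar h,
$$
and $T$ does not cross $\{h,\bar h\}$ at any time in $(t,s]\cup[j,k)$.
\end{enumerate}
If $\varepsilon(w)\notin[\F_r,\F_r]$, then {\normalfont(a)} holds.
\end{lemma}

\begin{proof}
Assume that (a) fails. By periodicity, any two successive crossings of the same edge then have opposite directions. We say that $T$ \emph{alternates}. During one period, each edge is crossed equally often in both directions, so $p_1\cdots p_l\in[\E,\E]$. This element maps to $\varepsilon(w)$, which proves the last assertion. It also shows that $p_1\cdots p_l\neq1$.

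Reduce the word $p_1\cdots p_l$ cyclically, and repeat the same cancellations in every period. This leaves a non-empty periodic set of \emph{surviving} times. The surviving letters form a reduced word, and the letters strictly between two consecutive survivors multiply to $1$. Each cancellation removes two successive crossings of one edge, so the surviving letters still alternate.

Choose surviving times $a<b$ at which the same edge is crossed, with $b-a$ minimal, and put $f\coloneqq p_b$. By alternation, $p_a=\bar f$. As the surviving word is reduced, there is a survivor strictly between $a$ and $b$. Let $t_0$ be the last one, and put $h\coloneqq\bar p_{t_0}$ and $e\coloneqq\{h,\bar h\}$. Let $t_-<t_0<t_+$ be the neighbouring surviving times at which $e$ is crossed. Then $p_{t_-}=p_{t_+}=h$, and the minimality of $b-a$ gives
$$
t_-<a<t_0<b<t_+.
$$

Let $\E'\leq\E$ be generated by the ports outside $e$, and consider
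$$
P\coloneqq p_{t_0+1}\cdots p_{t_+-1}.
$$
The reduced form of $P$ consists of the survivors in this range. So it begins with $f$, and $P\in\E'$. On the other hand, since $T$ alternates, the unreduced word has the form
$$
P=A_0\,(hB_1h^{-1})\,A_1\cdots(hB_mh^{-1})\,A_m,
$$
where the subwords $A_i$ and $B_i$ do not involve $e$. In $T$, each $A_i$ is preceded by $\bar h$ and followed by $h$, so it is an excursion of $h$. The subgroups $\E'$ and $h\E'h^{-1}$ generate their free product. Projecting onto the factor $\E'$, which contains $P$, we get
$$
P=A_0A_1\cdots A_m\in\Lambda(h).
$$
Hence $f\in\Phi(h)$, and $f$ is a letter of some $A_i$. Let $s$ be the time of this letter and $t$ the time just before this $A_i$.

Now apply the same argument to $p_{t_-+1}\cdots p_{t_0-1}$, with $h$ and $\bar h$ exchanged. This element is a product of subwords of $T$ that do not involve $e$ and are each followed by $\bar h$. Its reduced form contains $p_a=\bar f$, so one of these subwords contains the letter $\bar f$. Let $j$ be the time of this letter and $k$ the time just after the subword.

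Finally, $s<t+l$ and $j>k-l$, because $T$ crosses $e$ at the times $t+l$ and $k-l$. Thus (b) holds.
\end{proof}

The excursions of $h$ may involve about $l^2$ ports, but few of these can be first letters.

\begin{lemma}\label{lem:phi}
For every port $h$ we have $\card{\Phi(h)}\leq2l$.
\end{lemma}

\begin{proof}
The group $\Lambda(h)$ is free of rank $\rho\leq l$. Its Stallings graph \cite{St} is a finite connected labelled graph with a base vertex, whose non-backtracking loops at the base vertex spell the reduced elements of $\Lambda(h)$. All other vertices have degree at least two. Since $\sum_v(\deg v-2)=2\rho-2$, the base vertex has degree at most $2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Both bounds are trivial unless $n>2l^2$, which we assume. Let $X$ be the number of links. There are $nl^2$ candidates $(h,t,k)$. For a fixed candidate, start from $\bar p_t=h$ and reveal the edges at $p_{t+1},\ldots,p_{k-1}$. Give up if $h$ turns up as a question or as an answer, and otherwise name $p_k$ and $h$. By $(\ast)$, the candidate is a link with probability at most $1/(n-l)$. Therefore
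$$
\Ex X\leq\frac{nl^2}{n-l}\leq2l^2.
$$
Each link lies on only one trajectory, so (ii) follows from Lemma~\ref{lem:main}.

For (i), we may assume that $n>4l^3$. There are at most $X$ exceptional ports. Hence at most $lX$ trajectories have an exceptional port among $\bar p_1,\ldots,\bar p_l$. Every other closed trajectory satisfies Lemma~\ref{lem:main}(b) with a port $h$ that is not exceptional. We shift $j$ and $k$ so that $1\leq k\leq l$. Fix an order on the ports, and let $f$ be the $i$th element of $\Phi(h)$. Then $i\leq2l$ by Lemma~\ref{lem:phi}. The quadruple $(h,i,j,k)$ determines the trajectory, since $p_k=\bar h$. The type of $h$ is determined by $k$, so there are at most $2nl^3$ possible quadruples.

Fix a quadruple and run the following procedure. For each admissible $t\in\{1,\ldots,l\}$, follow the trajectory with $\bar p_t=h$ until the next term is $h$ or the time is $t+l$. Give up if $h$ is returned as an answer; this only happens if $h$ is exceptional. After revealing at most $l(l-1)$ edges, none of which contains $h$, we know all excursions of $h$, and hence $\Phi(h)$. Let $f$ be its $i$th element, and give up if there is none of type $y_j^{-1}$ in this position. Now start from $\bar p_j=f$ and reveal the edges at $p_{j+1},\ldots,p_{k-1}$, giving up if $h$ turns up. Name $p_k$ and $h$.

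At most $l^2$ edges have been revealed. If the quadruple comes from a closed trajectory as above, then the procedure does not give up and $p_k=\bar h$. By $(\ast)$, this has probability at most $1/(n-l^2)$. Altogether,
$$
\Ex\card{\fix(w(\pi))}\leq\frac{nl^3}{n-l}+\frac{2nl^3}{n-l^2}\leq3l^3\cdot\frac43=4l^3.
$$
The bounds on the diameter follow by taking $\tau$ in the image of $w$.
\end{proof}

For (iii) we use the local lemma for permutations, in the form stated by Harris and Srinivasan \cite{HS}. Let $\mathcal B$ be a finite family of events, each a conjunction of conditions $\omega.\pi_i=\omega'$, that is, each prescribing some edges. Write $B\sim B'$ if the prescribed edges of $B$ and $B'$ have a port in common. If there is $\mu\colon\mathcal B\to[0,\infty)$ with
$$
\mu(B)\geq\Prb[B]\prod_{B'\sim B}(1+\mu(B'))\quad\text{for all }B\in\mathcal B,
$$
then some $\pi$ avoids all events in $\mathcal B$. Taking $\mu=2\Prb$, we see that it suffices to have $\sum_{B'\sim B}\Prb[B']\leq1/4$ for all $B$.

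\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $t<k$ put $w[t,k]\coloneqq c_ty_{t+1}c_{t+1}\cdots y_{k-1}c_{k-1}$. Along any trajectory, this expression takes the point of $\bar p_t$ to the point of $p_k$. Let $\mathcal U$ consist of the unreduced expressions
\begin{align*}
&w[t,k]\,y_k &&(1\leq t\leq l,\ t<k\leq t+l),\\
&w[t,s]\,w[j,k]\,y_k &&(1\leq t,j\leq l,\ t<s<t+l,\ j<k<j+l).
\end{align*}
There are at most $l^2+l^2(l-1)^2\leq l^4$ of them, each with at most $2l$ letters. A \emph{cycle} consists of an expression $u\in\mathcal U$ and a fixed point of $u(\pi)$ whose path along $u$ crosses its last edge only once. If $w(\pi)$ has a fixed point, then Lemma~\ref{lem:main} provides a cycle, starting at the point of $h$ and with last edge $\{h,\bar h\}$.

For each $u$ and each possible path of a cycle, let $\mathcal B$ contain the event that all edges of this path are present. Fix a port $g$, an expression $u$ and a position in $u$. At most one cycle for $u$ crosses the edge of $g$ at this position. Starting from $g$ and tracing the path forwards and backwards as needed, we find both ports of its last edge without revealing that edge. By $(\ast)$, such a cycle exists with probability at most $1/(n-2l)$. So the events that involve $g$ have total probability at most $2l^5/(n-2l)$. Each event involves at most $4l$ ports, whence
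$$
\sum_{B'\sim B}\Prb[B']\leq\frac{8l^6}{n-2l}\leq\frac14
$$
for $n\geq34l^6$. Thus some $\pi$ has no cycle, and then $w(\pi)$ has no fixed point.
\end{proof}

\section{Sharpness of the exponents}

The plan is to arrange part of $\Omega$ as a cube of side length about $n^{1/3}$. We construct a word with content $x$ that often changes the first coordinate independently of the second and preserves the other two. It does so by sending all points of a line through a single edge of $\pi$, one after another. Two such words, for different coordinates, commute at a positive proportion of the points. We then amplify this proportion.

Fix $m\geq1$, an odd $q\geq3$ and a non-empty finite set $A$. Put $B\coloneqq(\mathbb Z/q\mathbb Z)^m$, and identify
$$
\Omega_0\coloneqq A\times B\times B\times\{0,1,2,3,4\}
$$
with a subset of $\Omega$. A \emph{block} is obtained by fixing the first and third coordinates. A \emph{cell} is a set $\{(a,b,c,i)\mid i=0,1,2\}$. Its \emph{base point} is $(a,b,c,0)$, and its \emph{digits} are the $m$ entries of $c$.

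In the next two lemmas there is one variable $x$, so $\pi\in S_n$. Join two points if they lie in a common cell, or if their images under $\pi$ do. The connected components are called \emph{clusters}. A point $\omega$ is a \emph{junction} if both $\omega$ and $\omega.\pi$ lie in cells, and a \emph{$\nu$-junction} if moreover these cells have the same $\nu$th digit. A cluster is \emph{active} if it contains a $\nu$-junction for every $\nu=1,\ldots,m$. It is \emph{simple} if it has the form $P\cup Q.\pi^{-1}$ for cells $P$ and $Q$, its only junction is the base point of $P$, and $\pi$ maps this point to the base point of $Q$. A simple cluster has five points.

We first detect active clusters by short words. Commutators serve as logical conjunctions, as in Barrington's theorem \cite{Ba} and in the Appendix of \cite{ST}.

\begin{lemma}\label{lem:marker}
There are words $g,g'\in\langle x\rangle\ast S_n$ with trivial content and length $O_m(q)$ such that the following holds for all $\pi$. The words $g$ and $xg'x^{-1}$ preserve every cluster and act trivially on the inactive ones. On a simple active cluster $P\cup Q.\pi^{-1}$, the word $g$ acts as the cycle $(0\,1\,2)$ of $P$, and $g'$ acts on $P.\pi\cup Q$ as the cycle $(0\,1\,2)$ of $Q$.
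\end{lemma}

\begin{proof}
Let $\mathcal G$ be generated by the words $\gamma$ and $x\gamma x^{-1}$, where $\gamma$ runs through the constants that preserve each cell and fix all other points. The words in $\mathcal G$ have trivial content and preserve all clusters. Using constants that act in the same way on all cells, we can realize any element of $S_5$ on all simple clusters at once by a word in $\mathcal G$ of bounded length. Indeed, two copies of $S_3$ with one common point generate $S_5$.

Let $\gamma_{\nu,z}$ act as $(0\,1\,2)$ on the cells with $\nu$th digit $z$, and trivially elsewhere. Put
$$
t_\nu\coloneqq\prod_{z\in\mathbb Z/q\mathbb Z}[\gamma_{\nu,z},x\gamma_{\nu,z}x^{-1}].
$$
On a cluster without a $\nu$-junction, the two entries of each commutator have disjoint supports, so $t_\nu$ acts trivially. On a simple active cluster exactly one factor acts non-trivially. It is the commutator of two $3$-cycles with one common point, and hence a $3$-cycle.

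Define $g_1\coloneqq t_1$ and $g_\nu\coloneqq[g_{\nu-1},t_\nu^{\zeta_\nu}]$. Here $\zeta_\nu\in\mathcal G$ has bounded length and is chosen so that the two entries are $3$-cycles with one common point on the simple active clusters. Then $g_m$ is a $3$-cycle on these clusters and is trivial on the inactive ones. Take $g\coloneqq g_m^{\zeta}$ and $g'\coloneqq x^{-1}g_m^{\zeta'}x$ for suitable $\zeta,\zeta'\in\mathcal G$ of bounded length.
\end{proof}

\begin{lemma}\label{lem:transport}
There is $\eta=\eta(m)>0$ with the following property. If $\eta n/2\leq\card{\Omega_0}\leq\eta n$, then there is a word $v$ with content $x$ and length $O_m(q^{m+1})$ such that
$$
\Prb\big[(a,b_i,c,3).v(\pi)=(a',b_i,c,3)\text{ for }i=1,2\big]\geq\frac{\eta}{20\card A}
$$
for all $a,a'\in A$ and $b_1,b_2,c\in B$.
\end{lemma}

\begin{proof}
Within a block, we denote points by their second and fourth coordinates. For $t\in B$ we define two involutions, which act in the same way on every block and trivially outside $\Omega_0$. For all $\beta\in B$,
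\begin{align*}
\sigma_t&\text{ swaps }(\beta,1)\text{ with }(\beta+t,3)\text{ and }(\beta,2)\text{ with }(2\beta+t,4),\\
\rho_t&\text{ swaps }(\beta,2)\text{ with }(\beta+t,4).
\end{align*}
The first is well defined because $q$ is odd. With $g,g'$ from Lemma~\ref{lem:marker} and any order on $B$, put
$$
S\coloneqq\prod_{t\in B}g^{\sigma_t},\qquad S'\coloneqq\prod_{t\in B}(g')^{\sigma_t},\qquad M\coloneqq\prod_{t\in B}g^{\rho_t}\,x\,\big((g')^{\rho_t}\big)^{-1}x^{-1}.
$$
The word $v\coloneqq SMx(S')^{-1}$ has content $x$ and length $O_m(q^{m+1})$.

Let $K$ and $K'$ be the blocks given by $(a,c)$ and $(a',c)$. For $\beta,\beta'\in B$, put $u\coloneqq(\beta,0)\in K$ and $u'\coloneqq(\beta',0)\in K'$. Let $D(\beta,\beta')$ be the event that the following conditions hold.
\begin{enumerate}[(1)]
\item $u.\pi=u'$.
\item $\pi$ maps the points $(\beta,1)$, $(\beta,2)$, $(\beta+b_i,4)$ of $K$ out of $\Omega_0$, and $\pi^{-1}$ maps the points $(\beta',1)$, $(\beta',2)$, $(\beta'+b_i,4)$ of $K'$ out of $\Omega_0$ ($i=1,2$).
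\item No active cluster other than that of $u$ meets $K\cup K'.\pi^{-1}$.
\end{enumerate}
By (1) and (2), the cluster of $u$ is simple and active. Together with (3), this shows that the events $D(\beta,\beta')$ are pairwise disjoint.

\emph{Step 1: The action of $v$ on the event $D(\beta,\beta')$.} By Lemma~\ref{lem:marker}, $g$ acts on $K$ as the single $3$-cycle on the cell of $u$. Hence $g^{\sigma_t}$ and $g^{\rho_t}$ act on $K$ as the $3$-cycles
$$
\big((\beta,0)\ (\beta+t,3)\ (2\beta+t,4)\big)\quad\text{and}\quad\big((\beta,0)\ (\beta,1)\ (\beta+t,4)\big).
$$
The same holds for $g'$ on $K'$, with $\beta'$ in place of $\beta$. Let $b\in\{b_1,b_2\}$. Then $S$ maps $(b,3)\in K$ to $\xi\coloneqq(\beta+b,4)\in K$, and $S'$ maps $(b,3)\in K'$ to $\xi'\coloneqq(\beta'+b,4)\in K'$.

The factor of $M$ with $t=b$ acts by
$$
\xi\mapsto u\mapsto u'\mapsto\xi'\mapsto\xi'.\pi^{-1}.
$$
By (2), the points $\xi$ and $\xi'.\pi^{-1}$ form one-point clusters, and $\xi.\pi$ and $\xi'.\pi^{-1}$ lie outside $\Omega_0$. So $(g')^{\rho_t}$ fixes $\xi.\pi$ and $g^{\rho_t}$ fixes $\xi'.\pi^{-1}$ for all $t$. For $t\neq b$, moreover, $g^{\rho_t}$ fixes $\xi$ and $(g')^{\rho_t}$ fixes $\xi'$. Thus all other factors of $M$ fix both $\xi$ and $\xi'.\pi^{-1}$. We conclude that $Mx$ maps $\xi$ to $\xi'$, so $v$ maps $(a,b,c,3)$ to $(a',b,c,3)$.

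\emph{Step 2: The probability of $D(\beta,\beta')$.} Assume that $\eta\leq1/16$, and condition on (1), which has probability $1/n$. Each of the at most eight requirements in (2) fails with probability at most $2\eta$.

For (3), we explore the cluster of a point $\omega\in K$. First we ask for the image of $\omega$ and, if $\omega$ lies in a cell, for the images of the other two points of that cell. Call a question a \emph{hit} if its answer lies in a cell. After a hit we add questions about the other two points of that cell, in the opposite direction: preimages after an image, and images after a preimage. We skip questions whose answer is known, and we stop if we run into $u\mapsto u'$. Points of $K'.\pi^{-1}$ are treated in the same way, starting with preimages.

If the cluster does not contain $u$, then each of its junctions is found by a hit. An exploration with $s$ hits has at most $2s+3$ questions, and at most $2\card{\Omega_0}\leq n/2$ values of $\pi$ are ever known. Let $I\subseteq\{1,\ldots,m\}$. Given the past, the probability that a question is a hit which finds a $\nu$-junction for all $\nu\in I$ is therefore at most $2\eta q^{-\card I}$. We sum over the number of hits, their positions, and a choice of one hit for each $\nu$. This shows that the cluster is active and avoids $u$ with probability at most
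$$
\sum_{s\geq1}2^{2s+3}s^m(2\eta)^sq^{-m}\leq C\eta q^{-m},
$$
where $C$ depends only on $m$. There are at most $10q^m$ starting points, so (3) fails with probability at most $10C\eta$.

Choose $\eta$ with $(16+10C)\eta\leq1/2$. Then $\Prb[D(\beta,\beta')]\geq1/(2n)$. Summing over $\beta$ and $\beta'$ gives at least
$$
\frac{q^{2m}}{2n}=\frac{\card{\Omega_0}}{10\card An}\geq\frac{\eta}{20\card A}.\qedhere
$$
\end{proof}

The next lemma is a version of the commutator trick used by Kozma and Thom \cite{KT}.

\begin{lemma}\label{lem:combine}
Let $w_1,\ldots,w_N$ be non-singular words of length at most $L$. Then there is a non-singular word of length at most $4N^2(L+2)$, with additional variables, that vanishes whenever one of the $w_i$ does. It is strong if all $w_i$ are strong.
\end{lemma}

\begin{proof}
Let $u,u'$ be non-singular of length at most $L$, and let $z$ be a new variable. Then $[u,(u')^z]$ is non-singular of length at most $4L+4$, and it vanishes whenever $u$ or $u'$ does. It is strong if $u$ and $u'$ are. Repeat some words to make $N$ a power of two, and apply this operation along a binary tree.
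\end{proof}

We now pass from a positive proportion of fixed points to the identity. The second step below is the familiar support reduction by commutators; compare \cite{BBS}. We also need Maurey's concentration inequality \cite{Ma} in the following form. If $F\colon S_n\to\mathbb R$ changes by at most $L$ under multiplication by a transposition, then $\Prb[\card{F-\Ex F}\geq t]\leq2\exp(-ct^2/(L^2n))$ for an absolute constant $c>0$.

\begin{lemma}\label{lem:amplify}
Let $0<\kappa\leq1$, and let $n$ be sufficiently large in terms of $\kappa$. Let $w$ be non-singular with $\Ex\card{\fix(w(\pi))}\geq\kappa n$. Then there is a non-singular word of length $O_\kappa(\ell(w)\log^2n)$, with $O_\kappa(\log\log n)$ additional variables, that vanishes with probability at least $\kappa/5$.
\end{lemma}

\begin{proof}
Write $\varphi(\sigma)\coloneqq\card{\fix(\sigma)}/n$. With probability at least $\kappa/2$, we have $\varphi(w(\pi))\geq\kappa/2$.

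\emph{Step 1: Creating fixed points.} Put $\alpha\coloneqq10^{-7}\kappa$, and fix $\lfloor\alpha n\rfloor$ disjoint ordered triples in $\Omega$. For $i=2,3$, let $\tau_i$ swap the first and the $i$th point of each triple. For variables $X$ and $z$, put
$$
t_i\coloneqq[\tau_i^z,\tau_i^{zX}].
$$
Substitute a fixed $\sigma\in S_n$ for $X$ and a random permutation for $z$. From now on, a triple means the image under $z$ of one of the given triples.

Call a triple $P=(\omega_1,\omega_2,\omega_3)$ \emph{isolated} if neither $\omega.\sigma$ nor $\omega.\sigma^{-1}$ lies in any triple, for every $\omega\in P\cap\supp(\sigma)$. A given triple fails to be isolated with probability at most $18\alpha$. If $P$ is isolated, then $P\cup P.\sigma$ is invariant under $t_2$ and $t_3$. On this set, $t_i$ is a $3$-cycle if $\sigma$ fixes exactly one of $\omega_1$ and $\omega_i$, and is trivial otherwise. So $\langle t_2,t_3\rangle$ acts on it
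\begin{itemize}
\item as $A_5$, if $\omega_1$ is the only point of $P$ fixed by $\sigma$;
\item as a subgroup of $A_4$, if $\omega_1$ is the only point of $P$ moved by $\sigma$;
\item as a cyclic group in all other cases.
\end{itemize}
Since $A_5$ is perfect, there is a fixed word $\lambda$ in the second derived subgroup of $\F_2$ such that $\lambda(t_2,t_3)$ acts as the cycle $(\omega_2.\sigma\ \ \omega_2\ \ \omega_3)$ in the first case. In the other cases the group is metabelian, so $\lambda(t_2,t_3)$ acts trivially.

The word $U(X,z)\coloneqq X\lambda(t_2,t_3)$ has content $X$ and bounded length. Its value fixes $\omega_2$ for each isolated triple of the first kind. It also fixes every fixed point of $\sigma$ outside the non-isolated triples. Hence, uniformly in $\sigma$,
$$
\Ex\,\varphi(U(\sigma,z))\geq\varphi(\sigma)+\alpha\varphi(\sigma)(1-\varphi(\sigma))^2-72\alpha^2-o(1).
$$
By Maurey's inequality, $\varphi(U(\sigma,z))$ is within $o(1)$ of its mean with probability $1-o(1)$. In that event, $\varphi$ increases by at least $\alpha^2$ if $\kappa/2\leq\varphi(\sigma)\leq0.99$, and it never decreases by more than $0.01$.

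Starting from $w$, apply $U$ exactly $\lceil\alpha^{-2}\rceil$ times, each time with a new variable $z$. We obtain a word $w_0$ with the same content as $w$ and of length $O_\kappa(\ell(w))$. It satisfies $\varphi(w_0)\geq0.98$ with probability at least $\kappa/2-o(1)$.

\emph{Step 2: Removing the support.} Put $w_{i+1}\coloneqq[w_i,w_i^{z_i}]$ with new variables $z_i$. These words are non-singular. Let $a_i\coloneqq1-\varphi(w_i)$. Since
$$
\card{\supp([\sigma,\sigma'])}\leq3\card{\supp(\sigma)\cap\supp(\sigma')},
$$
the conditional mean of $a_{i+1}$ is at most $3a_i^2$. By Markov's inequality, with conditional probability at least $1/2$ we have $a_{i+1}\leq2^{i+2}\cdot3a_i^2$ for all $i\geq0$. The numbers $b_i\coloneqq24\cdot2^ia_i$ then satisfy $b_{i+1}\leq b_i^2$. If $a_0\leq0.02$, then $b_0<1/2$, so $a_k<1/n$ for $k\coloneqq\lceil\log_2\log_2n\rceil$. This means that $w_k$ vanishes. Its length is at most $4^k(\ell(w_0)+2)$, as required.
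\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $m>1/\delta$, and let $\eta$ be as in Lemma~\ref{lem:transport}. For either of the choices $\card A=1$ and $A=B$, and all large $n$, there is an odd $q$ with $\eta n/2\leq\card{\Omega_0}\leq\eta n$. There are then at least $\eta n/10$ points of the form $(a,b,c,3)$. We omit their last coordinate.

For (ii), take $\card A=1$. The word $v$ fixes each of these points with probability at least $\eta/20$. As $q^{2m}\leq n$, its length is $O_m(n^{1/2+1/(2m)})$.

For (i), take $A=B$, and let $\theta\in S_n$ exchange the first two coordinates on $\Omega_0$. Put
$$
v_1\coloneqq v(x_1),\qquad v_2\coloneqq\theta\,v(x_2)\,\theta,\qquad w\coloneqq v_1v_2v_1^{-1}v_2^{-1}.
$$
Then $w$ has content $x_1x_2x_1^{-1}x_2^{-1}$ and length $O_m(n^{1/3+1/(3m)})$. Fix $(a,b,c)$. For $a',b'\in B$, consider the event that
\begin{align*}
v_1&\colon(a,b,c)\mapsto(a',b,c),\quad(a,b',c)\mapsto(a',b',c),\\
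v_2&\colon(a,b,c)\mapsto(a,b',c),\quad(a',b,c)\mapsto(a',b',c).
\end{align*}
On this event $w$ fixes $(a,b,c)$. By Lemma~\ref{lem:transport} and the independence of $\pi_1$ and $\pi_2$, it has probability at least $(\eta/20)^2\card B^{-2}$. The $\card B^2$ events are disjoint. Hence $\Ex\card{\fix(w(\pi))}\geq\kappa n$ with $\kappa\coloneqq\eta^3/4000$.

Lemma~\ref{lem:amplify} now gives a non-singular word $w'$ of length $O_m(n^{1/3+1/(3m)}\log^2n)$, in $O_m(\log\log n)$ variables, that vanishes with probability at least $\kappa/5$. Apply Lemma~\ref{lem:combine} to $\lceil5\log(n)/\kappa\rceil$ copies of $w'$ in disjoint sets of variables. The result vanishes with probability at least $1-1/n$, and its length is at most $n^{1/3+\delta}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ids}]
By Theorem~\ref{thm:main}(i), a non-singular word of length $l$ that vanishes with probability $p$ satisfies $pn\leq4l^3$. This gives the lower bounds for $S_n$. Substituting $x_i^2$ for $x_i$ turns a non-singular mixed identity of $A_n$ into one of $S_n$ of at most twice the length. The upper bound in (i) is Theorem~\ref{thm:sharp}(i).

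For the upper bound in (ii), take the word $w'$ from the previous proof, say in $r$ variables. Put $N\coloneqq\lceil5r\log(n!)/\kappa\rceil=n^{1+o(1)}$. Form $N$ translates $w'(c_1x_1,\ldots,c_rx_r)$ with independent random constants. At a given input, none of them vanishes with probability at most $(1-\kappa/5)^N<(n!)^{-r}$. So for some choice of the constants, one of the translates vanishes at every input. Lemma~\ref{lem:combine} yields a non-singular mixed identity of length at most $n^{7/3+\delta}$ for large $n$, and $\delta>0$ was arbitrary.
\end{proof}

\section*{Appendix}

The identities just constructed are not strong. For strong ones we use the idea, going back to the laws of \cite{KT}, of raising many elements to a power that kills one of them. With constants available, no bound on the diameters of Cayley graphs is needed.

\begin{theorem}
For $n\geq2$, the group $S_n$ has a strong mixed identity of length $O(n^5\log^2n)$.
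\end{theorem}

\begin{proof}
Put $N\coloneqq\lceil n\log(n!)\rceil$, and choose $c_1,\ldots,c_N\in S_n$ independently at random. For a given $\sigma\in S_n$, each $\sigma c_i$ is an $n$-cycle with probability $1/n$. So the probability that none of them is an $n$-cycle equals $(1-1/n)^N<1/n!$. Hence we can fix the $c_i$ such that one of the words $(xc_i)^n$ vanishes at every $\sigma\in S_n$. These words are strong, and Lemma~\ref{lem:combine} gives a strong mixed identity of length at most $4N^2(n+2)$.
\end{proof}

Together with the lower bound $n/2$ from \cite[Corollary~1]{ST}, this shows that a shortest strong mixed identity of $S_n$ has length $n^{\Theta(1)}$.

\end{document}
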